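# The backward shift on the Smirnov class: a proof of Aleksandrov's conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine all closed backward shift invariant subspaces of the Smirnov class $N^+$, solving a problem of A. B. Aleksandrov. We also describe all nearly invariant subspaces of $N^+$. The main step is a rational approximation theorem for pseudocontinuable functions, which rests on a truncation lemma for conjugates of $L^1$ functions. Finally, we prove a converse to the theorem of Fricain, Mashreghi and Rupam on traces of model spaces: the trace property holds exactly when the Cauchy dual lies in $N^+$.

## 1. Introduction

Let $S^*f=(f-f(0))/z$. An *invariant subspace* is a closed subspace invariant under $S^*$. For an inner function $I$, possibly constant, put $K_I=H^2\ominus IH^2$. Let $m$ be normalized Lebesgue measure on $\mathbb T=\partial\mathbb D$.

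### Previous results

By Beurling's theorem, the proper invariant subspaces of $H^2$ are the spaces $K_I$. The description in $H^p$, $1\le p<\infty$, is analogous [6, 5]. Aleksandrov [1] settled the case $0<p<1$, where boundary singularities enter as new parameters.

For Hilbert spaces $\mathcal H\subset H^2$ on which $S^*$ is contractive, Fricain, Mashreghi and Rupam [7] asked when every proper invariant subspace is a trace $\mathcal H\cap K_I$. Extending Sarason's theorem on de Branges–Rovnyak spaces [15], they proved this whenever $\mathcal H$ contains the range of a Toeplitz operator $T_{\bar a}$ with $a$ outer. See also Aleman and Malman [3].

The Cauchy duals of these range spaces are the weighted Hardy spaces $a^{-1}H^2$. Their union is the Smirnov class $N^+$, which carries the metric
$$\rho(f-g)=\int_{\mathbb T}\log(1+|f-g|)\,dm .$$
Aleksandrov [2] asked for the invariant subspaces of $N^+$. He conjectured a description by an inner function, a closed subset of $\mathbb T$, and bounds on pole orders. O'Loughlin [13] recorded the conjecture as unproved in 2020, and we know of no later solution. A basic difficulty is that $N^+$ is not locally convex, so the usual duality method is unavailable.

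### New results

Let $p_f(\lambda)\in\{0,1,2,\dots\}$ be the order of the pole of $f$ at $\lambda$ if $f$ continues meromorphically to a neighbourhood of $\lambda$. Otherwise put $p_f(\lambda)=\infty$. For $I$ inner and $k:\mathbb T\to\{0,1,\dots,\infty\}$, define
$$E(I,k)=\{f\in N^+:\ I\,\overline{zf}\in N^+,\ \ p_f\le k\text{ on }\mathbb T\}.$$
Call $(I,k)$ *admissible* if $k=\infty$ at every boundary singularity of $I$ and at every accumulation point of $\{k>0\}$. The closed set in Aleksandrov's formulation is $\{k>0\}$.

**Theorem A.** *The proper invariant subspaces of $N^+$ are exactly the spaces $E(I,k)$ with $(I,k)$ admissible. The subspace determines $k$, and determines $I$ up to a unimodular constant. Moreover, $E(I,k)$ is the closed span of $K_I$ and the functions $(z-\zeta)^{-j}$, where $\zeta\in\mathbb T$ and $1\le j\le k(\zeta)$.*

We do not claim novelty for the weaker assertion that every proper invariant subspace is contained in some $N^+\cap I\overline{zN^+}$; compare [2, 13].

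Let $\mathcal N$ be the field of quotients of $H^\infty$ functions, identified with their boundary values. Let $\mathcal P$ be the subfield of those $h$ for which $\bar h$ is the boundary function of some $h^*\in\mathcal N$. We extend $h\in\mathcal P$ to $|z|>1$ by its pseudocontinuation $h(z)=\overline{h^*(1/\bar z)}$, so that $p_h$ is defined on the sphere $\widehat{\mathbb C}$. Put
$$\mathcal P_0=\{h\in\mathcal P:\ Bh,\ Bh^*\in N^+\text{ for some Blaschke product }B\}.$$
For $d:\widehat{\mathbb C}\to\{0,1,\dots,\infty\}$, let $\operatorname{Rat}(d)$ be the space of rational functions $r$ with $p_r\le d$.

**Theorem B.** *Every $h\in\mathcal P_0$ lies in the $\rho$-closure of $\operatorname{Rat}(p_h)$.*

A closed subspace $E\subset N^+$ is *nearly invariant* if $f\in E$ and $f(0)=0$ imply $f/z\in E$. The next result is the Smirnov class counterpart of Hitt's theorem for $H^2$ [10].

**Theorem C.** *Let $E\ne\{0\}$ be nearly invariant. Then either $E=\theta N^+$ with $\theta$ inner and $\theta(0)\ne0$, or there are $f\in E$ and $d$, with $f(0)\neq0$ and $d(0)=0$, such that*
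$$E/f=\{h\in\mathcal P_0:p_h\le d\}=\operatorname{clos}\operatorname{Rat}(d).$$

The last theorem shows that the sufficient condition of [7] is necessary. Write $c_\lambda(z)=(1-\lambda z)^{-1}$.

**Theorem D.** *Let $\mathcal H$ be a Hilbert space continuously contained in $H^2$ on which $S^*$ acts contractively. Suppose $\mathcal H$ contains all functions analytic in a neighbourhood of $\overline{\mathbb D}$. The following are equivalent.*

1. *Every proper invariant subspace of $\mathcal H$ has the form $\mathcal H\cap K_I$.*
2. *For every bounded linear functional $\ell$ on $\mathcal H$, the function $\hat\ell(\lambda)=\ell(c_\lambda)$ belongs to $N^+$.*
3. *$T_{\bar a}H^2\subset\mathcal H$ for some outer $a\in H^\infty$.*

The implication (3)⇒(1) is [7, Theorem 4.5]. The new part is its converse.

## 2. Preliminaries

Let $\log L$ be the space of measurable functions on $\mathbb T$ with $\rho(f)<\infty$. A tilde denotes harmonic conjugation. We use the following standard facts; see [9] for the function theory.

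**(F1)** The space $\log L$ is a complete metrizable topological algebra, and $N^+$ is the closure of the polynomials in it. We have $N^+\cap L^2=H^2$, and
$$\log(1+|f(z)|)\le \frac{2\rho(f)}{1-|z|}\qquad(f\in N^+).$$

**(F2)** If $f_n\to f$ in measure and the functions $\log^+|f_n|$ are uniformly integrable, then $f_n\to f$ in $\log L$. In particular, $\lambda\mapsto(z-\lambda)^{-1}$ is continuous from $\mathbb C$ to $\log L$.

**(F3)** (Kolmogorov.) If $u\in L^1$ is real, then $u+i\tilde u\in H^p$ for $p<1$, and $m(|u+i\tilde u|>s)=o(1/s)$. Conjugation is continuous from $L^1$ to convergence in measure. Hence $u\mapsto e^{u+i\tilde u}$ is continuous from real $L^1$ to $\log L$.

**(F4)** Every nonzero $h\in\mathcal N$ is the product of a quotient of Blaschke products, an outer function, and
$$\exp\Big(-\int\frac{\zeta+z}{\zeta-z}\,d\sigma_h(\zeta)\Big),$$
where $\sigma_h$ is a real singular measure. This measure vanishes on any open arc across which $h$ is meromorphic. A nonzero $h\in\mathcal P$ lies in $\mathcal P_0$ exactly when $\sigma_h,\sigma_{h^*}\ge0$. For nonzero $h\in N^+$,
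$$\int\log|h(r\zeta)|\,dm\ \uparrow\ \int\log|h|\,dm-\sigma_h(\mathbb T)\qquad(r\uparrow1).\tag{2.1}$$

**(F5)** A meromorphic continuation of $h\in\mathcal P$ across an arc agrees with its pseudocontinuation, by Privalov's uniqueness theorem. By Morera's theorem, for $\lambda\in\mathbb C$ and finite $j$, we have $p_h(\lambda)\le j$ exactly when $(z-\lambda)^jh$ is bounded off $\mathbb T$ near $\lambda$.

Part (a) of the next lemma is a version of the Frostman–Rudin theorem [14].

**Lemma 2.1.**

(a) *If $f,g\in\mathcal N\setminus\{0\}$, then $\sigma_{f+cg}=\sigma_f\wedge\sigma_g$ for almost every $c\in\mathbb T$.*

(b) *Let $Y\neq\{0\}$ be a closed subspace of $N^+$. The nonzero $g\in Y$ such that $\sigma_g\le\sigma_y$ for all nonzero $y\in Y$ form a residual subset of $Y$.*

*Proof.* (a) After multiplying by a common factor, assume $f,g\in H^\infty$ and $\sigma_f\wedge\sigma_g=0$. Put $s=\log\max(|f|,|g|)$. The least harmonic majorant of $s$ is the Poisson integral of a measure dominating both $\log|f|\,dm-\sigma_f$ and $\log|g|\,dm-\sigma_g$. This measure therefore dominates $s\,dm$, so
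$$\lim_{r\to1}\int s(r\zeta)\,dm\ge\int s\,dm.$$
Apply (2.1) to $f+cg$ and integrate in $c$, using $\int\log|f+cg|\,dm(c)=s$. We obtain $\int\sigma_{f+cg}(\mathbb T)\,dm(c)\le0$, which proves (a).

(b) Let $\sigma$ be the infimum of the measures $\sigma_y$. By Baire's theorem, it suffices to show that
$$Y_\varepsilon=\{g\in Y\setminus\{0\}:\sigma_g(\mathbb T)<\sigma(\mathbb T)+\varepsilon\}$$
is open and dense. It is open because
$$\sigma_g(\mathbb T)=\inf_{\delta>0,\ 0<r<1}\Big(\int\log(\delta+|g|)\,dm-\int\log|g(r\zeta)|\,dm\Big)$$
is an infimum of continuous functions on $N^+\setminus\{0\}$.

For density, choose $y_1,\dots,y_n$ with $(\bigwedge_j\sigma_{y_j})(\mathbb T)<\sigma(\mathbb T)+\varepsilon$. By (a), adding suitable arbitrarily small multiples of the $y_j$ to any $g\ne0$ gives an element of $Y_\varepsilon$. ∎

## 3. Truncating a conjugate function

The conjugate $v$ of an integrable function $u$ need not be integrable. We show that $u$ can nevertheless be recovered in $L^1$ norm from bounded monotone functions of $v$.

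**Lemma 3.1.** *Let $f=u+iv$ be analytic in $\mathbb D$, with $u$ the Poisson integral of a real $L^1$ function. Put $\psi_t(y)=t\arctan(y/t)$. Then*
$$\liminf_{t\to\infty}\big\|\widetilde{\psi_t(v)}+u-u(0)\big\|_{L^1(\mathbb T)}=0 .$$

*Proof.* We may assume that $f$ is nonconstant and $t\ge2$. For an analytic function $g=\varphi+iw$, put
$$\Lambda_t(g)=\int_{\mathbb T}\big(u\varphi-\psi_t(v)w\big)\,dm-u(0)\varphi(0).$$
By duality, the norm in the lemma is the supremum of $|\Lambda_t(g)|$ over polynomials $g$ with $|\varphi|\le1$ on $\overline{\mathbb D}$ and $w(0)=0$. All constants and $o(1)$ terms below are uniform in $g$.

**Step 1: reduction to $|w|\le2\log t$.** Put $\varepsilon=t^{-2}$ and $G=e^{-ig}$. Then $|\arg G|\le1$ and $|G(0)|=1$, so $\|G^{\pm1}\|_1\le1/\cos1<2$. Define
$$g_1=\varphi_1+iw_1=g-i\log(1+\varepsilon G)+i\log(1+\varepsilon/G).$$
We have $|\varphi_1|\le3$ and
$$e^{w_1}=\Big|\frac{G+\varepsilon}{1+\varepsilon G}\Big|\in[\varepsilon,1/\varepsilon],\qquad w_1(0)=0.$$
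Since $|\log(1+\xi)|\le|\xi|$ for $\operatorname{Re}\xi\ge0$, also $\|g-g_1\|_1\le4t^{-2}$. Therefore
$$|\Lambda_t(g)-\Lambda_t(g_1)|\le \frac Ct+4\int_{|u|>t}|u|\,dm=o(1).$$
It thus suffices to estimate $\Lambda_t(g)$ when $g$ is analytic on $\overline{\mathbb D}$ and
$$|\varphi|\le3,\qquad|w|\le2\log t,\qquad w(0)=0.$$

**Step 2: two area estimates.** Put
$$d\mu=\frac1{2\pi}\log\frac1{|z|}\,dx\,dy,\qquad f_t=f/t,\qquad\gamma(\xi)=(1+|\xi|)^{1/4}-1.$$
The function $\gamma$ is subharmonic, being a convex increasing function of $\log|\xi|$. Also $\gamma(\xi)^2\le\min(|\xi|^2,|\xi|^{1/2})$.

By (F3), the function $\delta(s)=s\,m(|f|>s)$ is bounded and tends to $0$ at infinity. Hence
$$\eta(t):=t\int_{\mathbb T}\gamma(f_t)^2dm\le2\int_0^1\delta(ts)\,ds+\frac12\int_1^\infty\delta(ts)s^{-3/2}ds\longrightarrow0 .$$

Since $f\in H^{1/2}$, the functions $\gamma(f_t(r\,\cdot))$ converge in $L^2$ as $r\to1$. The function $\gamma^2$ is $C^2$, and $\Delta(\gamma^2)\ge2|\nabla\gamma|^2$ off the origin. Green's formula gives
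$$\int_{\mathbb D}|(\nabla\gamma)(f_t)|^2|f_t'|^2\,d\mu\le\eta(t)/t.\tag{3.1}$$

Choose $q\in H^2$ with $\operatorname{Re}q=\gamma(f_t)$ on $\mathbb T$ and $q(0)$ real. Then $\|q\|_2^2\le2\eta(t)/t$, and subharmonicity gives $\gamma(f_t)\le|q|$ in $\mathbb D$. Now
$$qg'=e^{-g}(qe^g)'-q',\qquad|e^{\pm g}|\le e^3.$$
The Littlewood–Paley inequality $4\int|Q'|^2d\mu\le\|Q\|_2^2$ therefore yields
$$\int_{\mathbb D}\gamma(f_t)^2|g'|^2\,d\mu\le C\eta(t)/t.\tag{3.2}$$

**Step 3: a bounded substitute for the identity map.** For $\xi=x+iy$, define
$$U(\xi)=\frac{x}{1+|\xi|^2},\qquad V(\xi)=\arctan\frac{y}{1+|x|},\qquad\kappa(y)=\frac y{1+y^2}.$$
The function $\Psi=U+iV$ is bounded and Lipschitz. Direct differentiation gives, off the imaginary axis,
$$|\Delta U|\le \frac{C}{(1+|\xi|)^{3}}\le C'|\nabla\gamma|^2,\qquad|\bar\partial\Psi|\le C\min(|\xi|,|\xi|^{-1})\le C'\gamma|\nabla\gamma|.\tag{3.3}$$

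The function $V$ is harmonic on each side of the imaginary axis, and $V_x$ jumps by $-2\kappa(y)$ across it. Thus $\Delta V=-\kappa(y)\Delta|x|$ as distributions. Consequently
$$t\,\Delta(V\circ f_t)=-\kappa(v/t)\,\Delta|u|.\tag{3.4}$$
Away from the critical points of $f$, this is conformal invariance. Those isolated points contribute nothing, because $V\circ f_t$ and $|u|$ are locally Lipschitz.

Let $\nu$ be the positive measure on $\overline{\mathbb D}$ equal to $\frac1{2\pi}\log\frac1{|z|}\,\Delta|u|$ in $\mathbb D$ and to $|u|\,dm$ on $\mathbb T$. Jensen's formula gives $\nu(\mathbb D)=\|u\|_1-|u(0)|$, so $\nu$ is finite.

Consider the bounded, locally Lipschitz function
$$\Phi=\operatorname{Re}\big(t\Psi(f_t)g\big)=tU(f_t)\varphi-tV(f_t)w.$$
By (3.4),
$$\Delta\Phi=t\varphi\,(\Delta U)(f_t)|f_t'|^2+4t\operatorname{Re}\big(g'\,\overline{f_t'}\,(\bar\partial\Psi)(f_t)\big)+w\,\kappa(v/t)\Delta|u|.$$
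Apply Green's formula on $|z|<r$ and let $r\to1$. By (3.1)–(3.3) and the Cauchy–Schwarz inequality,
$$\Big|\int_{\mathbb T}\Phi\,dm-\Phi(0)\Big|\le C\eta(t)+2\log t\int_{\mathbb D}|\kappa(v/t)|\,d\nu.\tag{3.5}$$

**Step 4: choosing $t$.** Dominated convergence gives $tU(f_t)\to u$ in $L^1(\mathbb T)$. Also $\Phi(0)=u(0)\varphi(0)+o(1)$. Since $|V_x|\le|\kappa(y)|$, we have
$$|tV(f_t)-\psi_t(v)|\le|u|\,|\kappa(v/t)|.$$
Together with (3.5), these estimates give
$$|\Lambda_t(g)|\le o(1)+2M(t)\log t,\qquad M(t)=\int_{\overline{\mathbb D}}|\kappa(v/t)|\,d\nu.$$
The function $M$ does not depend on $g$. By Fubini's theorem,
$$\int_0^\infty M(t)\,\frac{dt}t\le\frac\pi2\,\nu(\overline{\mathbb D})<\infty.$$
Since $\int_2^\infty dt/(t\log t)=\infty$, we conclude that $\liminf_{t\to\infty}M(t)\log t=0$. ∎

## 4. Proof of Theorem B

Let $F=\{\zeta\in\mathbb T:p_h(\zeta)=\infty\}$, a closed set. If $F$ is empty, then $h$ is rational. So assume $F\neq\emptyset$.

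### The case where $h$ and $h^*$ are outer

These functions have the same modulus on $\mathbb T$, so they are proportional. After multiplying by a constant, we may assume that $h$ is real on $\mathbb T$. As in Garcia and Sarason [8], write $h=e^{\pi(u+iv)}$, where $u\in L^1$ and $v$ is integer-valued almost everywhere on $\mathbb T$.

Call an integer-valued function *tame* if it is locally a step function on $\mathbb T\setminus F$ and its signed counterclockwise jump at each $\zeta\notin F$ is at most $p_h(\zeta)$. The function $v$ is tame: it jumps by $n$ at a pole of order $n$, and by $-n$ at a zero of order $n$.

Choose $t_n\to\infty$ realizing the lower limit in Lemma 3.1, and set
$$v_n=\lfloor\psi_{t_n}(v)+\tfrac12\rfloor.$$
On the integers, $y\mapsto\lfloor\psi_t(y)+\frac12\rfloor$ is bounded and has increments $0$ or $1$. So $v_n$ is bounded and tame.

We have $v_n\to v$ almost everywhere, and $v_n-\psi_{t_n}(v)\to0$ in $L^2$ by bounded convergence. Therefore
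$$u(0)-\tilde v_n\to u\quad\text{in }L^1.\tag{4.1}$$

Every bounded tame function $w$ is an $L^2$ limit of tame step functions with finitely many jumps. To see this, first approximate $w$ by an arbitrary integer-valued step function $s$. Only finitely many components of $\mathbb T\setminus F$ contain a jump of $s$. On each of these, replace $s$ by $w$ on a large compact subarc, continued by constants to the ends of the component. The result is tame, and the additional error is as small as we wish.

Choose such step functions $s_n$ with $\|s_n-v_n\|_2\to0$, and put
$$r_n=\exp\big(\pi(u(0)-\tilde s_n+is_n)\big).$$
If $s_n$ has jumps $n_j$ at the points $\zeta_j$, then $\sum_j n_j=0$ and
$$s_n=\text{const}-\frac1\pi\sum_jn_j\arg(1-\bar\zeta_jz).$$
Hence $r_n=c\prod_j(1-\bar\zeta_jz)^{-n_j}$, which belongs to $\operatorname{Rat}(p_h)$.

By (4.1), $\log|r_n|\to\log|h|$ in $L^1$. Also $s_n\to v$ in measure. Thus $r_n\to h$ by (F2).

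### The general case

Adding a constant does not affect the assertion. By Lemma 2.1(a), we may therefore assume $\sigma_h=\sigma_{h^*}=0$.

List the zeros and poles of $h$ off $\mathbb T$, with multiplicity, as $\lambda_1,\lambda_2,\dots$. Put $\epsilon_j=1$ for zeros and $\epsilon_j=-1$ for poles. These points accumulate only on $F$. For large $n$, no $\lambda_j$ with $j>n$ equals $0$ or $\infty$, and the Blaschke condition gives $\sum_{j>n}\big|\log|\lambda_j|\big|<\infty$. For such $j$, set
$$\zeta_j=\frac{\lambda_j}{|\lambda_j|},\qquad e_j(z)=\frac{z-\lambda_j}{z-\zeta_j}.$$
On $\mathbb T$ we have $|e_j|^2\ge|\lambda_j|$, while $\int\log|e_j|\,dm=\log^+|\lambda_j|$. It follows that
$$\big\|\log|e_j|\big\|_1\le\big|\log|\lambda_j|\big|.\tag{4.2}$$

Each $e_j$ is an outer function positive at $0$, multiplied when $|\lambda_j|<1$ by a Blaschke factor positive at $0$. Recall that $\|B-1\|_2^2=2(1-B(0))$ for a Blaschke product with $B(0)>0$. By (4.2) and (F3), for every $Z\subset\{j>n\}$ the product
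$$\Pi_Z=\prod_{j\in Z}e_j^{\epsilon_j}$$
converges in $\log L$ to an element of $\mathcal N$ with no singular factor. For the same reasons,
$$\sup_{Z\subset\{j>n\}}\rho(\Pi_Z^{\pm1}-1)\to0\qquad(n\to\infty).\tag{4.3}$$

The function $e_j^*$ is $|\lambda_j|$ times the corresponding factor for $1/\bar\lambda_j$. So $\Pi_Z\in\mathcal P$, and $\Pi_Z^*$ has no singular factor either. Finally, $e_j-1=(\zeta_j-\lambda_j)/(z-\zeta_j)$, so the product converges normally on $\widehat{\mathbb C}\setminus F$. It is meromorphic there, with the zeros and poles contributed by its factors.

Fix $\zeta_0\in F$ and put
$$q_n=\prod_{j\le n}\Big(\frac{z-\lambda_j}{z-\zeta_0}\Big)^{\epsilon_j},\qquad h_n=\frac{h}{q_n\,\Pi_{\{j>n\}}},$$
where $z-\lambda_j$ is read as $1$ if $\lambda_j=\infty$. Both $h_n$ and $h_n^*$ are outer. For $\zeta\in\mathbb T\setminus F$,
$$p_{h_n}(\zeta)\le p_h(\zeta)+\#\{j>n:\epsilon_j=-1,\ \zeta_j=\zeta\}.\tag{4.4}$$

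By the first case, there is $r_n\in\operatorname{Rat}(p_{h_n})$ with $\rho(q_nr_n-q_nh_n)<1/n$. Let $Z_n$ be the finite set of $j>n$ for which $\epsilon_j=-1$ and $\zeta_j$ is a pole of $r_n$ outside $F$. Put
$$R_n=q_n\,r_n\,\Pi_{Z_n}.$$
This function is rational. Its poles off $\mathbb T$ are among those of $h$, counting multiplicity. By (4.4), $p_{R_n}\le p_h$ on $\mathbb T\setminus F$ as well. Thus $R_n\in\operatorname{Rat}(p_h)$, and $R_n\to h$ by (4.3). ∎

## 5. Proof of Theorem C

Write $Q_\lambda h=(h-h(\lambda))/(z-\lambda)$. The next lemma adapts the Cauchy transform argument used in [6, 4].

**Lemma 5.1.** *Let $X\subset\mathcal N$ be a closed subspace of $\log L$ whose elements are analytic at $0$. Suppose $1\in X$, $S^*X\subset X$ and $zX\not\subset X$. Then:*

(a) *There is an inner function $J$ with $J\bar h\in N^+$ for all $h\in X$. In particular, $X\subset\mathcal P$.*

(b) *$Q_\lambda h\in X$ whenever $h\in X$ and $\lambda\in\mathbb C\setminus\mathbb T$ is not a pole of $h$.*

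*Proof.* Take a dense sequence $(h_n)$ in $X$, which may include any prescribed element. Choose $\varepsilon_n>0$ with $\rho(\varepsilon_nh_n)\le2^{-n}$, and put
$$\omega=\Big(1+\sum_n\varepsilon_n|h_n|\Big)^{-2}.$$
Then $\log\omega\in L^1$, so $L^2(\omega)$ embeds continuously in $\log L$. Hence $X_\omega=X\cap L^2(\omega)$ is closed in $L^2(\omega)$. It is dense in $X$, contains $1$, and is $S^*$-invariant.

Let $\beta\in L^2(1/\omega)$ annihilate $X_\omega$ under the pairing $\int h\beta\,dm$. For $h\in X_\omega$, put
$$C_h(\lambda)=\int\frac{h\beta}{z-\lambda}\,dm\qquad(\lambda\notin\mathbb T).$$
Near $0$, the $L^2(\omega)$-valued function $\lambda\mapsto Q_\lambda h$ has Taylor coefficients $S^{*(n+1)}h\in X_\omega$. Thus $C_h=hC_1$ near $0$, and hence throughout $\mathbb D$.

The inner and outer boundary values of $C_h$ differ by $\bar zh\beta$. So the outer boundary values satisfy
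$$C_h^{\rm out}=h\,C_1^{\rm out}\quad\text{a.e. on }\mathbb T.\tag{5.1}$$
The complex conjugates of $C_h^{\rm out}$ and $C_1^{\rm out}$ lie in $H^{1/2}$.

Suppose $C_1^{\rm out}=0$ for every $\beta$. Then (5.1) shows that $C_h$ vanishes outside the disc, so $\int zh\beta\,dm=0$. This gives $zX_\omega\subset X_\omega$ and hence $zX\subset X$, a contradiction.

So $C_1^{\rm out}\ne0$ for some $\beta$. Let $J$ be the inner factor of its complex conjugate. By (5.1), $J\bar h\in N^+$ for $h\in X_\omega$, and (a) follows by density.

For every $\beta$, (5.1) and the uniqueness theorem now give $C_h=hC_1$ outside the disc. Thus $\int\beta\,Q_\lambda h\,dm=0$ for every $\lambda$ as in (b), and $Q_\lambda h\in X_\omega$. Since $X_\omega$ can contain any prescribed element of $X$, this proves (b). ∎

*Proof of Theorem C.* Near invariance provides $f_0\in E$ with $f_0(0)\neq0$.

If $zE\subset E$, then $E$ is an ideal of $N^+$ by (F1). Beurling's theorem gives $E\cap H^2=\theta H^2$. Outer functions are invertible in $N^+$, so $E=\theta N^+$.

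Assume now that $zE\not\subset E$. For every $f\in E$ with $f(0)\ne0$, the space $E/f$ satisfies the hypotheses of Lemma 5.1. In particular, for some inner $J$, the map $g\mapsto J\,\overline{g/f_0}$ is a conjugate-linear homeomorphism of $E$ onto a closed subspace $Y$ of $N^+$.

Apply Lemma 2.1(b) to both $E$ and $Y$. We obtain $f\in E$ with $f(0)\neq0$ such that $f$ has the least singular measure in $E$, and its image has the least singular measure in $Y$. This means that
$$X:=E/f\subset\mathcal P_0.$$
Put $d=\sup_{h\in X}p_h$, so that $d(0)=0$. We claim that $\operatorname{Rat}(d)\subset X$.

Let $\lambda\in\mathbb C$ and $0\le j<d(\lambda)$. Suppose $g=(z-\lambda)^{-j}\in X$, as is true for $j=0$. Choose $h\in X$ with $p_h(\lambda)>j$. By (F5), $h/g$ is unbounded near $\lambda$. So there are points $\lambda_n\to\lambda$, off $\mathbb T$ and off the zeros and poles of $g$ and $h$, such that $\alpha_n=g(\lambda_n)/h(\lambda_n)\to0$. By Lemma 5.1(b),
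$$x_n:=\frac{g-\alpha_nh}{z-\lambda_n}=Q_{\lambda_n}g-\alpha_nQ_{\lambda_n}h\in X.$$
By (F2), $x_n\to(z-\lambda)^{-j-1}$, which therefore lies in $X$.

For $\lambda=\infty$, make the same construction with $g=z^j$. Then $zx_n=g-\alpha_nh+\lambda_nx_n\in X$, and $-\lambda_nzx_n\to z^{j+1}$.

Induction and partial fractions prove the claim. Theorem B now gives
$$X\subset\{h\in\mathcal P_0:p_h\le d\}\subset\operatorname{clos}\operatorname{Rat}(d)\subset X.\qquad∎$$

## 6. Proof of Theorem A

Given $I$, write $g^\#=I\,\overline{zg}$. We use the identities
$$g-zS^*g=g(0),\qquad zg^\#-(S^*g)^\#=\overline{g(0)}\,I.\tag{6.1}$$
For any pair $(I,k)$, any $\zeta\in\mathbb T$ and any $j\ge1$, direct calculation gives
$$(z-\zeta)^{-j}\in E(I,k)\iff j\le k(\zeta).\tag{6.2}$$

### Admissible pairs give proper invariant subspaces

Invariance under $S^*$ follows from (6.1). To prove closedness, let $g_n\in E(I,k)$ converge to $g$. Then $g_n^\#\to g^\#$, so $g^\#\in N^+$.

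Fix $\zeta$ with $k(\zeta)<\infty$. By admissibility, there is a small closed disc $W$ centred at $\zeta$ on which $I$ is analytic, with $k=0$ on $(W\cap\mathbb T)\setminus\{\zeta\}$. For $z\in W$ with $|z|>1$,
$$g_n(z)=z^{-1}I(z)\,\overline{g_n^\#(1/\bar z)}.$$
Thus the functions $(z-\zeta)^{k(\zeta)}g_n$ are analytic in $W$. By (F1), they have a common majorant $C\exp\big(C/|1-|z||\big)$.

We use Levinson's log log theorem [11, Chapter VII]: analytic functions on a rectangle with a common majorant $M(|y|)$ form a normal family, provided $M$ is decreasing and $\int_0\log^+\log^+M<\infty$. Applied in the coordinate $i\log z$, it shows that $(z-\zeta)^{k(\zeta)}g$ is analytic near $\zeta$. Hence $g\in E(I,k)$.

Functions in $K_I=H^2\cap I\overline{zH^2}$ continue analytically across every arc across which $I$ does. Therefore
$$E(I,k)\cap H^2=K_I.\tag{6.3}$$
So $E(I,k)$ is proper. By (6.2) and (6.3), it determines its parameters.

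### Every proper invariant subspace is some $E(I,k)$

We have $\{0\}=E(1,0)$ by Liouville's theorem. Let $E$ be a nonzero proper invariant subspace. It is nearly invariant.

If $E=\theta N^+$ with $\theta(0)\ne0$, then (6.1) gives $1\in E$, so $E=N^+$. Hence the second alternative of Theorem C holds; let $f$ and $d$ be as there. By (6.1),
$$f(0)/f=1-z\,S^*f/f.\tag{6.4}$$
Thus $f\in\mathcal P$. Together with Lemma 5.1(a), this gives an inner function $I$ with $E^\#\subset N^+$.

By (6.1), the functions in $E$ have no nonconstant common inner divisor, and the greatest common inner divisor of $E^\#$ divides $I$. Dividing $I$ by it, we may assume that $E^\#$ has no nonconstant common inner divisor either. Since $E/f\subset\mathcal P_0$, it follows that
$$\sigma_f=\sigma_{f^\#}=0.\tag{6.5}$$

Put $k=\sup_{y\in E}p_y$ on $\mathbb T$, so that $E\subset E(I,k)$. Conversely, take $g\in E(I,k)$ and put $h=g/f$. Then $h^*=g^\#/f^\#$, so $h\in\mathcal P_0$ by (6.5). We check that $p_h\le d$.

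* For $\lambda\in\mathbb D$, choose $y\in E$ with $y(\lambda)\ne0$. Then $p_h(\lambda)\le p_{y/f}(\lambda)\le d(\lambda)$.
* At the exterior point $1/\bar\lambda$, argue in the same way with $y\in E$ such that $y^\#(\lambda)\neq0$.
* Let $\zeta\in\mathbb T$ with $d(\zeta)<\infty$. By (6.4), $f$ is meromorphic near $\zeta$. Hence so is every element of $E$, with bounded pole order. By (6.1), the elements of $E$ do not all vanish at $\zeta$. Thus some $y\in E$ has order exactly $-k(\zeta)$ at $\zeta$, and $p_h(\zeta)\le p_{y/f}(\zeta)\le d(\zeta)$.

Theorem C gives $h\in E/f$. Therefore $E=E(I,k)$.

### The pair is admissible

Suppose $\zeta\in\mathbb T$ is an accumulation point of $\{k>0\}$ or of the zeros of $I$. Then there are distinct points $\mu_n\to\zeta$ with $(z-\mu_n)^{-1}\in E(I,k)=E$. In the first case use (6.2), and in the second use the reflections of the zeros in $\mathbb T$.

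By partial fractions, $\prod_{i=1}^j(z-\mu_{n+i})^{-1}\in E$. Letting $n\to\infty$ gives $(z-\zeta)^{-j}\in E$ for every $j$. So $k(\zeta)=\infty$.

It remains to consider the support of $\sigma_I$. If $k(\zeta)<\infty$, then $f$ and $f^*$ are meromorphic near $\zeta$. By (6.5), $\sigma_I=-\sigma_{f^*}$, and this measure vanishes near $\zeta$ by (F4). Hence $(I,k)$ is admissible.

### The spanning assertion

The closed span in Theorem A is an invariant subspace contained in $E(I,k)$. By what we have proved, it equals $E(I',k')$ for an admissible pair. By (6.2) and (6.3), $k'=k$ and $K_{I'}=K_I$. ∎

One special case is worth recording. If $F\subset\mathbb T$ is closed and has no isolated points, then the closed span of $\{(z-\zeta)^{-1}:\zeta\in F\}$ consists of all functions in $N^+\cap\overline{zN^+}$ that continue analytically across $\mathbb T\setminus F$.

## 7. Proof of Theorem D

By the closed graph theorem, $H^2(R\mathbb D)$ embeds continuously in $\mathcal H$ for every $R>1$. So $\lambda\mapsto c_\lambda$ is analytic from $\mathbb D$ to $\mathcal H$. Let $\delta_0$ denote evaluation at $0$, so that $\hat\delta_0=1$.

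As noted, (3)⇒(1) is [7, Theorem 4.5]. If (3) holds, then $T_{\bar a}:H^2\to\mathcal H$ is bounded and $T_{\bar a}c_\lambda=\overline{a(\bar\lambda)}\,c_\lambda$. Hence $\overline{a(\bar\lambda)}\,\hat\ell(\lambda)$ belongs to $H^2$, which gives (2).

Consider the condition
$$\Theta(\ell):=\sup_{r<1}\int\log(1+|\hat\ell(r\zeta)|)\,dm<\infty\quad\text{for every }\ell.\tag{7.1}$$
Clearly (2) implies (7.1). It remains to prove (1)⇒(7.1)⇒(3).

**(1)⇒(7.1).** We use Frostman's averaging argument. Let $\hat\ell$ be nonconstant and let $\alpha\in\mathbb C$. The eigenvectors $c_\lambda$ with $\hat\ell(\lambda)=\alpha$ span an invariant subspace annihilated by $\ell-\alpha\delta_0\ne0$. By (1), they lie in some $K_I$. So $I(\bar\lambda)=0$ for these $\lambda$, and they satisfy the Blaschke condition.

For all but countably many $\alpha$, the zeros of $\hat\ell-\alpha$ are simple. Jensen's formula then gives
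$$\sup_r\int\log|\hat\ell(r\zeta)-\alpha|\,dm<\infty.$$
This supremum is uniformly bounded above on some bounded set of $\alpha$ of positive area. The average of $\log|\xi-\alpha|$ over that set is at least $\log(1+|\xi|)-C$. Averaging proves (7.1).

**(7.1)⇒(3).** The argument is in the spirit of Nikishin–Maurey factorization [12]. The function $\Theta$ is lower semicontinuous, even and subadditive. By Baire's theorem it is bounded near $0$, so
$$\Theta(\ell)\le C+\log(1+\|\ell\|).\tag{7.2}$$

For $r<1$, let $\mathcal C_r$ be the set of finite sums
$$W(\zeta)=\sum_{j\ge1}|\hat\ell_j(r\zeta)|^2,\qquad\sum_{j\ge1}\|\ell_j\|^2\le1.$$
This set is convex and relatively compact in $C(\mathbb T)$.

Take independent standard complex Gaussians $\xi_j$, and put $\ell=\xi_0\delta_0+\sum_{j\ge1}\xi_j\ell_j$. Then
$$\mathbb E\log|\hat\ell(r\zeta)|=\tfrac12\log(1+W(\zeta))+\mathbb E\log|\xi_0|,\qquad\mathbb E\|\ell\|^2\le\|\delta_0\|^2+1.$$
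By (7.2), $\int\log(1+W)\,dm\le C_1$, with $C_1$ independent of $r$ and $W$.

Let $W_r$ maximize this integral over the closure of $\mathcal C_r$. Differentiating along the segment from $W_r$ to $W\in\mathcal C_r$ gives
$$\int\frac W{1+W_r}\,dm\le\int\frac{W_r}{1+W_r}\,dm\le1.$$
Let $A_r$ be the outer function with $|A_r|^2=(1+W_r)^{-1}$ and $A_r(0)>0$. Then
$$\|A_r\|_\infty\le1,\qquad A_r(0)\ge e^{-C_1/2},\qquad\|A_r\,\hat\ell(r\,\cdot)\|_2\le\|\ell\|\quad\text{for every }\ell.$$
A normal limit as $r\to1$ gives a nonzero $A\in H^\infty$ with $\|A\hat\ell\|_{H^2}\le\|\ell\|$ for every $\ell$.

From now on, integer subscripts denote Taylor coefficients. For $h\in H^2$, the functional $\ell\mapsto\sum_nh_n(A\hat\ell)_n$ is bounded. So it equals $\ell\mapsto\ell(x)$ for some $x\in\mathcal H$. Taking $\ell$ to be the $n$th coefficient functional gives
$$x_n=\sum_{j\ge0}A_jh_{n+j}.$$
That is, $x=T_{\bar b}h$ with $b(z)=\overline{A(\bar z)}$. Hence $T_{\bar b}H^2\subset\mathcal H$.

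Factor $b=\theta a$, with $\theta$ inner and $a$ outer. Since $T_{\bar a}h=T_{\bar b}(\theta h)$, condition (3) follows. ∎
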